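\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{mainrem}[mainthm]{Remark}

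\title[Torsion and good reduction]{Good reduction of torsion Galois representations\\ via wild fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite $p$-primary module over the absolute Galois group of a number field is a direct summand of the $p$-adic \'etale cohomology of a smooth projective variety with good reduction at all places above $p$. No parity, self-duality or local hypothesis is needed. More generally, if $A$ is a Noetherian normal domain of characteristic zero, every finite $p$-primary local system on $\spec A[1/p]$ splits off the cohomology of a smooth projective family over an open subscheme of $\A^1_A$ that meets every fiber.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Integral $p$-adic Hodge theory derives restrictions on torsion \'etale cohomology from the existence of a good model. For smooth models this is done by the $\mathrm{A}_{\inf}$-cohomology of Bhatt--Morrow--Scholze \cite{BMS}. Semistable models require the logarithmic theory of \v{C}esnavi\v{c}ius--Koshikawa \cite{CK}, whose crystalline specialization Yao \cite{Yao} described by a saturated log de Rham--Witt complex. This paper treats the converse problem: which torsion Galois modules come from smooth models? We show that the only condition is the obvious one away from $p$, and that this holds over global bases.

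\subsection{Main Results}
Let $X$ be a smooth projective variety over a number field $F$. If $X$ has good reduction at a place $v\nmid p$, then $H^i(X_{\cl F},\Z_p)$ is unramified at $v$. Our first result says that good reduction at a finite set of places imposes nothing further on the torsion.

\begin{mainthm}\label{main:number}
Let $F$ be a number field, $M$ a finite $G_F$-module of $p$-power order, and $\Sigma$ a finite set of finite places of $F$. Suppose that $M$ is unramified at every $v\in\Sigma$ that does not divide $p$. Then there are an integer $i$ and a smooth projective geometrically connected variety $X$ over $F$, with good reduction at every $v\in \Sigma$, such that $M$ is a direct summand of the $G_F$-module $H^i(X_{\cl F},\Z_p)$.
\end{mainthm}

The content lies at the places above $p$, where $M$ may be arbitrarily ramified. We deduce Theorem \ref{main:number} from a statement which treats all primes at once and allows a base of any dimension. By a \emph{torsion local system} we mean a locally constant \'etale sheaf of finite abelian $p$-groups.

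\begin{mainthm}\label{main:general}
Let $S=\spec A$, where $A$ is a Noetherian normal domain whose fraction field has characteristic zero, and let $\mM$ be a torsion local system on $S[1/p]$. There are an open subscheme $U\subset\A^1_S$ surjecting onto $S$, a smooth projective morphism $f:X\to U$ and an integer $i$ such that the pullback of $\mM$ to $U[1/p]$ is a direct summand of $R^if_*\Z_p$.
\end{mainthm}

For example, a mod $p$ representation of $G_\Q$ that is unramified outside $p$ occurs in a variety over $\Q(t)$ having good reduction at the Gauss valuation of \emph{every} prime. Over a semi-local base the parameter can be specialized.

\begin{maincor}\label{main:semilocal}
If $A$ is moreover semi-local, then $\mM$ is a direct summand of $R^if_*\Z_p$ for some $i$ and some smooth projective morphism $f:X\to S$ with geometrically connected fibers.
\end{maincor}

In particular, once the degree is allowed to grow, semistable models produce no more torsion Galois modules than smooth ones. We also obtain a lifting theorem.

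\begin{mainthm}\label{main:lattice}
For $S$ and $\mM$ as in Theorem \ref{main:general}, there are an open subscheme $U\subset \A^1_S$ surjecting onto $S$, a smooth projective morphism $g:Y\to U$ and an integer $j$ such that, on $U[1/p]$, the pullback of $\mM$ is a quotient of a lisse $\Z_p$-lattice in $R^jg_*\Q_p$. If $A$ is semi-local, the same holds with $S$ in place of $U$.
\end{mainthm}

Thus every finite $p$-primary Galois module over a number field is a quotient of a lattice in a pure geometric representation that is crystalline at all places above $p$.

\begin{mainrem}
Over a local field, Caruso--Liu \cite[\S 5]{CL} raised the problem of writing a torsion representation as a quotient of crystalline lattices. Gao--Liu \cite{GL} showed that this is always possible over a finite extension of $\Q_p$, and Emerton--Gee \cite[\S 1.2]{EG} found crystalline lifts of the same dimension $d$ for mod $p$ representations. For $p\nmid 2d$ they also realize the given local representation inside an automorphic one. By way of unitary Shimura varieties, this should yield a version of Corollary \ref{main:semilocal} for $p$-adic integer rings and odd $p$, with subquotients in place of summands. That method chooses the global representation, whereas in Theorem \ref{main:number} it is prescribed.

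The model result for a prescribed global representation is Serre's conjecture, proved by Khare--Wintenberger \cite{KW}. It places each odd irreducible two-dimensional mod $p$ representation of $G_\Q$ in a Kuga--Sato variety of level prime to $p$. Our varieties are far less economical, but they exist in every dimension of representation and for even representations as well. No automorphic forms are used.
\end{mainrem}

\begin{mainrem}
We do not prove the strongest conceivable statement, in which $U$ is replaced by $S$ for a base such as $\spec\Z[1/N]$. Specializing the parameter introduces bad primes, which we can only keep away from a given finite set. We also give no bound on the degree. It cannot be bounded in terms of $A$ and the exponent of $\mM$ in Theorem \ref{main:lattice}, as the ramification bounds of \cite{CL} show.
\end{mainrem}

\subsection{The construction}
We work over the localization $R=A(t)$ of $A[t]$ at all polynomials whose coefficients generate the unit ideal. Write $K$ for its fraction field.

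The fixed locus of $\mu_p$ on a smooth $R$-scheme is smooth, but that of a constant $p$-group need not be. For instance, a group $E$ of order $q=p^n$ acts on the smooth hypersurface $\prod_{g\in E}X_g=u$, where $u\in R^\times$, and the fixed points are the $q$-th roots of $u$. What matters in this example is that $(X^q-u)/q$ has an integral derivative which is invertible at the roots. This suggests the following definition, in which an \emph{order} is an $R$-subalgebra of $\cl K$ that is finite over $R$.

\begin{maindef}\label{def:integrable}
A \emph{potential} is a polynomial $\ell\in R[1/p][X_1,\dots,X_r]$ whose first partial derivatives lie in $R[X_1,\dots,X_r]$. For an order $B$, let $\Omega^\circ_B\subset\Omega^1_{B/R}$ be the $B$-submodule generated by the forms
$$\sum_j \frac{\partial \ell}{\partial X_j}(a)\,da_j,$$
where $a$ runs over finite tuples in $B$ and $\ell$ runs over potentials with $\ell(a)=0$. We call $B$ \emph{integrable} if $\Omega_B^\circ=\Omega^1_{B/R}$.
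\end{maindef}

One may compare a potential with the logarithm of a formal group, and the definition with Fontaine's theorem \cite{Fontaine} that $\Omega^1_{\cl\Z_p/\Z_p}$ is generated by the forms $d\zeta/\zeta$. Using almost purity, we prove that the fraction fields of integrable orders exhaust the extensions of $K$ that are unramified over $R[1/p]$. An equivariant Bertini argument then turns any integrable order into a fixed point. Together these give the following.

\begin{mainthm}\label{main:fixed}
Let $L/K$ be a finite extension that is unramified over $R[1/p]$. There is a smooth projective $R$-scheme $Y$ with an action of an elementary abelian $p$-group $E$ such that $Y_K^E$ is finite and has a point whose residue field contains $L$.
\end{mainthm}

\subsection{From fixed points to cohomology}
As in the localization theorem of Smith theory \cite{Quillen}, pushing forward from the fixed points and restricting back is multiplication by an Euler class. This splits the permutation module $\F_p[Y(\cl K)^E]$ off the equivariant cohomology of $Y$. Passing to a wreath product increases the order of the Euler class, which gives the same result modulo $p^m$. Equivariant cohomology is realized by smooth projective schemes through the Godeaux--Serre construction \cite{Serre}. A last quotient by a finite group twists the permutation module into the given one.

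\subsection{Outline of the paper}
Section \ref{sec:prelim} collects standard material. In Section \ref{sec:integrable} we construct integrable orders, and in Section \ref{sec:fixed} we prove Theorem \ref{main:fixed}. Section \ref{sec:perm} realizes permutation modules, and Section \ref{sec:main} completes the proofs of the main results. A computation in group cohomology is given in Appendix \ref{app}.

\subsection{Conventions}
The prime $p$ is arbitrary. The rings $A$ and $R=A(t)$ and the field $K$ are as above, so $R$ is a Noetherian normal domain. For an $R$-scheme $X$ we write $H^i(X,\Lambda)$ for the $G_K$-module $H^i_{\text{\'et}}(X_{\cl K},\Lambda)$. Finite groups are regarded as constant group schemes, and $C_q$ is the cyclic group of order $q$. We fix a primitive $p^4$-th root of unity $\zeta$ and put $\theta=\zeta-1$. Then $\theta^{2p+3}$ divides $p$ in $\Z[\zeta]$, and $p$ divides a power of $\theta$.

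\section{Preliminaries}\label{sec:prelim}

In this section we record the forms in which we use general position, the Godeaux--Serre construction and almost purity.

\subsection{General position}
The following well-known property is our reason for passing from $A$ to $R$.

\begin{lemma}\label{lem:section}
An open subscheme of $\A^N_R$ that meets the fiber over every maximal ideal of $R$ has an $R$-point.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k\in A[t,X_1,\dots,X_N]$ define its complement. If $\fm\subset A$ is maximal, then so is $\fm R\subset R$, and hence some $f_j$ is nonzero modulo $\fm$. Thus the coefficients of the $f_j$ together generate the unit ideal of $A$. Choose $m$ larger than every exponent that occurs and put $a=(t^m,t^{m^2},\dots,t^{m^N})$. Then $f_j(a)\in A[t]$ has the same nonzero coefficients as $f_j$. For large $m'$ the polynomial $\sum_j t^{jm'}f_j(a)$ is therefore a unit of $R$, so $a$ is the required point.
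\end{proof}

\begin{corollary}\label{cor:units}
If $z\in\cl K$ is integral over $R$, then $z+c\in R[z]^\times$ for some $c\in R^\times$. In particular, every order is generated as an $R$-algebra by finitely many units.
\end{corollary}

\begin{proof}
Let $\phi$ be a monic polynomial over $R$ with $\phi(z)=0$, and choose $c$ with $c\,\phi(-c)\in R^\times$. The element $z+c$ divides $\phi(-c)$.
\end{proof}

Call a tuple of sections of a line bundle on a smooth scheme \emph{transversal} if their relative differentials are linearly independent at every common zero.

\begin{corollary}\label{cor:bertini}
Let $P$ be a smooth projective $R$-scheme, $\mL$ a line bundle, $W\subset H^0(P,\mL)$ a submodule and $P'\subset P$ a closed subset. Suppose that for every geometric point $\spec k\to\spec R$ over a maximal ideal, the image of $W\otimes_R k$ in $H^0(P_k,\mL)$ contains a transversal $r$-tuple with no common zero on $P'$. Then $W$ contains such an $r$-tuple.
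\end{corollary}

\begin{proof}
Parametrize $r$-tuples by an affine space, using generators of $W$. Both conditions are open because $P$ is proper, so Lemma \ref{lem:section} applies.
\end{proof}

\subsection{Godeaux--Serre schemes}

\begin{lemma}[cf.\ {\cite[\S 20]{Serre}}]\label{lem:GS}
Let $G$ be a finite group and $d\ge1$. There is a smooth projective $R$-scheme $T$ of relative dimension $d$ with a free action of $G$ such that, for every subgroup $H\subset G$, every $\Lambda=\Z/p^m$ and every $j<d$,
$$H^j(T/H,\Lambda)\cong\bigoplus_{a\ge0}H^{j-2a}(H,\Lambda)(-a).$$
The summand with $a=0$ is given by pullback along $T/H\to BH$. The decomposition is equivariant for the normalizer of $H$, and for $G_K$ acting trivially on group cohomology.
\end{lemma}

\begin{proof}
Take $N>d$ and let $G$ act on $P=\PP(R[G]^N)$. The non-free locus has codimension at least $N$ in each geometric fiber. The invariant forms of degree $2|G|$ are spanned by orbit sums of monomials, so their formation commutes with base change. On a geometric fiber they have no base points, as one sees from norms of quadratic forms. At a point with trivial stabilizer they give all $1$-jets: sum over $G$ the translates of a form vanishing to second order at the other points of the orbit.

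The usual dimension count and Corollary \ref{cor:bertini} give a smooth $G$-stable complete intersection $T\subset P$ of relative dimension $d$ inside the free locus. By weak Lefschetz, $H^j_H(P,\Lambda)\to H^j_H(T,\Lambda)=H^j(T/H,\Lambda)$ is bijective for $j<d$. Now apply the projective bundle formula over $BH$.
\end{proof}

\subsection{Almost purity}

We use the following form of the almost purity theorem of Faltings, Kedlaya--Liu and Scholze. Its hypotheses make $P[1/p]$ perfectoid by \cite[Lemmas 3.9, 3.10 and 3.21]{BMS}, and its conclusions are contained in \cite[Theorem 7.9]{Scholze}.

\begin{theorem}\label{thm:AP}
Let $P$ be a $p$-torsion free and $p$-adically complete $\Z[\mu_{p^\infty}]$-algebra such that $x\mapsto x^p$ induces a bijection $P/\theta\to P/\theta^p$. Let $D$ be a finite \'etale $P[1/p]$-algebra, with its topology as a finite projective module. Then the subring $D^\circ$ of power-bounded elements is open and bounded, Frobenius is surjective on $D^\circ/p$, and there is a finitely generated $P$-module $N$ with $\theta D^\circ\subset N\subset D^\circ$.
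\end{theorem}

\begin{corollary}\label{cor:AP}
Let $P$ and $D$ be as in Theorem \ref{thm:AP}, but do not assume that $P$ is complete. There is a $P$-subalgebra $D^+\subset D$ such that $D^+[1/p]=D$, Frobenius is surjective on $D^+/p$, and $\theta D^+\subset N\subset D^+$ for a finitely generated $P$-module $N$.
\end{corollary}

\begin{proof}
If $p\in P^\times$, take $D^+=D$. Otherwise let $\widehat P$ be the $p$-adic completion, put $\widehat D=D\otimes_P\widehat P$, and let $D^+$ be the preimage of $\widehat D^\circ$. Since $D$ has dense image in $\widehat D$, we have $D^+/p^j=\widehat D^\circ/p^j$ for all $j$.

Write $D$ as the image of an idempotent endomorphism $e$ of $P[1/p]^k$. As $P[1/p]/P=\widehat P[1/p]/\widehat P$, the preimage of $\widehat D\cap\widehat P^k$ in $D$ is $D\cap P^k$. This lies between $e(P^k)$ and a $p$-power multiple of $e(P^k)$. Since $\widehat D^\circ$ is open and bounded, there are a finitely generated $P$-module $N_0$ and an integer $j$ with $p^jD^+\subset N_0\subset D^+$. Let $N$ be generated by $N_0$ and by elements of $D^+$ congruent modulo $p^j$ to generators of the module in Theorem \ref{thm:AP}.
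\end{proof}

\section{Integrable orders}\label{sec:integrable}

The aim of this section is Theorem \ref{thm:enough}. We first show that the union of all integrable orders has perfectoid completion. Almost purity then provides equations of a special shape for its finite covers, and these equations are potentials.

\subsection{First properties}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item An order $B=R[x_1,\dots,x_r]$ is integrable if and only if $B^r$ is spanned by the gradients $\nabla\ell(x)$ of the potentials $\ell$ with $\ell(x)=0$.
\item The compositum of two integrable orders is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (1) is clearly sufficient. Conversely, any tuple $a$ in $B$ has the form $h(x)$ with $h$ a tuple of polynomials over $R$. If $\ell$ is a potential with $\ell(a)=0$, then $\ell\circ h$ is a potential vanishing at $x$, and it defines the same element of $\Omega^1_{B/R}$. So the span of the gradients maps onto $\Omega^\circ_B$ under $B^r\to\Omega^1_{B/R}$. It also contains the kernel of this map, because polynomials over $R$ are potentials. This proves (1).

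For $B\subset B'$, the image of $\Omega^\circ_B$ lies in $\Omega^\circ_{B'}$. This gives (2).
\end{proof}

\begin{example}
If $u\in R^\times$ and $q=p^n$, the potential $(X^q-u)/q$ shows that $R[u^{1/q}]$ is integrable. If $e\equiv-1\pmod p$ is a positive integer invertible in $R$, then $R[p^{1/e}]$ is integrable: the potential $X-X^{e+1}/p$ vanishes at $p^{1/e}$ and has derivative $-e$ there.
\end{example}

\begin{lemma}\label{lem:step}
Let $B=R[x_1,\dots,x_r]$ be an integrable order with $x_i\in B^\times$. Choose $y_i\in\cl K$ with $y_i^p=x_i$ and put $B'=R[y_1,\dots,y_r]$.
\begin{enumerate}
\item The order $B'$ is integrable.
\item Let $z_1,\dots,z_s\in\cl K$ be integral over $R$, with $B[z][1/p]$ unramified over $B[1/p]$. Suppose that
\begin{equation}\label{eq:rel}
z_i=\frac1p\sum_j a_{ij}z_j^p+\sum_j b_{ij}z_j\qquad(1\le i\le s),
\end{equation}
where the $a_{ij}$ and $b_{ij}$ lie in the radical of $pB$. Then $B'[z]$ is integrable.
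\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $Y^p=(Y_1^p,\dots,Y_r^p)$. If $\ell$ is a potential vanishing at $x$, then $\ell'(Y)=\ell(Y^p)/p$ vanishes at $y$, and
$$\frac{\partial\ell'}{\partial Y_j}=Y_j^{p-1}\,\frac{\partial\ell}{\partial X_j}(Y^p).$$
So $\ell'$ is a potential. The $y_j$ are units, and we conclude by Lemma \ref{lem:basic}(1).

(2) Write $a_{ij}=\alpha_{ij}(x)$ and $b_{ij}=\beta_{ij}(x)$ with $\alpha_{ij},\beta_{ij}\in R[X]$. The polynomials
$$\ell_i(Y,Z)=Z_i-\frac1p\sum_j\alpha_{ij}(Y^p)Z_j^p-\sum_j\beta_{ij}(Y^p)Z_j$$
vanish at $(y,z)$. They are potentials, since the term with a denominator involves only $p$-th powers of the variables. Put $Q=\Omega^1_{B'[z]/R}/\Omega^\circ_{B'[z]}$. By (1) the $dy_j$ vanish in $Q$. Hence $Q$ is a quotient of $\Omega^1_{B'[z]/B'}$, so it is generated by the $dz_i$ and $Q[1/p]=0$. The potentials $\ell_i$ give the relations
$$dz_i=\sum_j\big(a_{ij}z_j^{p-1}+b_{ij}\big)\,dz_j\quad\text{in }Q.$$
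By Nakayama's lemma, $Q$ also vanishes at each maximal ideal containing $p$.
\end{proof}

\subsection{The union of the integrable orders}
Let $R_\infty\subset\cl K$ be the union of all integrable orders. By Lemma \ref{lem:basic}(2) this union is filtered, so $R_\infty$ is an integral $R$-algebra.

\begin{proposition}\label{prop:perfectoid}
The ring $R_\infty$ contains all $p$-th roots of its units, and hence contains $\mu_{p^\infty}$. The map $x\mapsto x^p$ induces a bijection $R_\infty/\theta\to R_\infty/\theta^p$.
\end{proposition}

\begin{proof}
A unit of $R_\infty$ is a unit of some integrable order. By Corollary \ref{cor:units} it belongs to a finite generating set of units for that order. So the first claim follows from Lemma \ref{lem:step}(1). By Corollary \ref{cor:units}, every element of $R_\infty$ is a sum of two units, and thus a $p$-th power modulo $p$. This gives surjectivity.

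For injectivity, let $a\in R_\infty$ with $a^p\in\theta^pR_\infty$, and put $z=a/\theta$. Then $z$ is integral over $R$, so $z+c\in R[z]^\times$ for some $c\in R$. We have
$$(z+c)^p=z^p+c^p+\sum_{0<j<p}\binom pj\theta^{-j}a^jc^{p-j}\in R_\infty,$$
because $\theta^p$ divides $p$. This element is invertible in the integral extension $R_\infty[z]$, hence in $R_\infty$. By the first claim $z+c\in R_\infty$, so $a\in\theta R_\infty$.
\end{proof}

\begin{theorem}\label{thm:enough}
Every finite \'etale $R[1/p]$-subalgebra $D_0\subset\cl K$ is contained in $B[1/p]$ for some integrable order $B$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:perfectoid} we may apply Corollary \ref{cor:AP} to $P=R_\infty$ and $D=D_0\otimes_RR_\infty$. Multiplying generators of $N$ by $\theta$, we obtain $z_1,\dots,z_s\in D$ with
\begin{equation}\label{eq:sandwich}
\theta^2D^+\subset\sum_jR_\infty z_j\subset\theta D^+.
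\end{equation}
The middle module is closed under multiplication. So $R_\infty+\sum_j R_\infty z_j$ is a finite $R_\infty$-algebra, and the $z_j$ are integral over $R$.

Fix $i$. Choose $w\in D^+$ with $z_i\equiv w^p\pmod{pD^+}$, and write $\theta^2w=\sum_jc_jz_j$ with $c_j\in R_\infty$. Raising to the $p$-th power gives
$$\theta^{2p}z_i=\sum_jc_j^pz_j^p+pw',\qquad w'\in D^+.$$
Put $\eta=p/\theta^{2p}\in\theta^3R_\infty$. Then
$$z_i=\frac1p\sum_j\eta c_j^p\,z_j^p+\eta w',$$
and $\eta w'\in\theta\sum_jR_\infty z_j$ by \eqref{eq:sandwich}. Thus the $z_i$ satisfy equations of the form \eqref{eq:rel} with $a_{ij},b_{ij}\in\theta R_\infty$.

Choose an integrable order $B_0$ so large that $\theta\in B_0$, that $a_{ij},b_{ij}\in\theta B_0$, and that the $z_j$ lie in $D_0\otimes_RB_0$ and generate it over $B_0[1/p]$. Replace the $z_j$ by their images under the multiplication map $D\to\cl K$. Then $B_0[z][1/p]$ contains $D_0$. It is a quotient of $D_0\otimes_RB_0$, so it is unramified over $B_0[1/p]$. Corollary \ref{cor:units} and Lemma \ref{lem:step}(2) give an integrable order containing $B_0[z]$.
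\end{proof}

\section{Smooth schemes with prescribed fixed points}\label{sec:fixed}

In this section we prove Theorem \ref{main:fixed}. For a finite group $E$, let $R[X_g:g\in E]$ be the polynomial ring on one copy $X_g$ of $X=(X_1,\dots,X_r)$ for each $g\in E$. The group $E$ permutes the copies by translation. Restriction to the diagonal means setting every $X_g$ equal to $X$.

\subsection{Invariant polynomials}
The next lemma is a form of the familiar description of ghost components of Witt vectors by traces and norms.

\begin{lemma}\label{lem:polar}
Let $E=(\Z/p)^n$, and let $\ell$ be a potential with $p^n\ell\in R[X]$. There is an $E$-invariant polynomial $\widetilde\ell\in R[X_g:g\in E]$ that restricts to $p^n\ell$ on the diagonal. For each $g$, the gradient of $\widetilde\ell$ in the variables $X_g$ restricts to $\nabla\ell$.
\end{lemma}

\begin{proof}
Let $cX^\nu$ be a term of $p^n\ell$, and put $p^a=\gcd(p^n,\nu_1,\dots,\nu_r)$. Since $\ell$ is a potential, $c\nu_j\in p^nR$ for all $j$. Hence $c=p^{n-a}c'$ with $c'\in R$. Choose a subgroup $H\subset E$ of order $p^a$. The polynomial
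$$c'\sum_{C\in E/H}\ \prod_{g\in C}X_g^{\nu/p^a}$$
is invariant and restricts to $cX^\nu$. Let $\widetilde\ell$ be the sum of these polynomials. By invariance its $p^n$ partial gradients agree on the diagonal, and by the chain rule their sum there is $p^n\nabla\ell$.
\end{proof}

\subsection{An equivariant Bertini theorem}
Invariant linear systems for wild actions need not have smooth members. They do in the situation below, because all cotangent spaces are free modules over the stabilizers.

\begin{theorem}\label{thm:fixed}
Let $B=R[x_1,\dots,x_r]$ be an integrable order, with $r\ge1$. There are a group $E=(\Z/p)^n$ with $n\geq 1$ and an $E$-stable closed subscheme $Y\subset\prod_{g\in E}\PP^r_R$ such that:
\begin{enumerate}
\item $Y$ is smooth over $R$ of pure relative dimension $r(p^n-1)$;
\item the set $\Phi=Y(\cl K)^E$ is finite and contains the diagonal point $(x,\dots,x)$;
\item at each point of $\Phi$, the tangent representation of $E$ is the sum of $r$ copies of every nontrivial character.
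\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(1) there are finitely many potentials $\ell_a$ vanishing at $x$ whose gradients at $x$ span $B^r$. Choose $n\ge1$ with $p^n\ell_a\in R[X]$ for all $a$.

Put $P=\prod_{g\in E}\PP^r_R$ and $\mL=\mO(1,\dots,1)$. The module $W_d=H^0(P,\mL^d)^E$ has a basis of orbit sums of monomials, so its formation commutes with base change. The point $(x,\dots,x)$ identifies $Z=\spec B$ with a closed subscheme of $P$. Let $I_d\subset W_d$ be the submodule of sections vanishing on $Z$. We will find a transversal $r$-tuple in $I_d$.

\emph{Step 1: the choice of $d$.} Given $y\in P\setminus Z$, choose a section $h$ of a power of $\mL$ that vanishes on $Z$ but not at $y$. The elementary symmetric functions of the translates of $h$ are invariant and vanish on $Z$, and one of them is nonzero at $y$. By quasi-compactness, and after taking powers, we find $d_0$ such that $I_{d_0}$ has no base points outside $Z$. Choose $d\ge d_0+2|E|$ so large that the polynomials $\widetilde\ell_a$ of Lemma \ref{lem:polar} homogenize to sections of $\mL^d$. These sections lie in $I_d$.

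Now fix a geometric point $\spec k\to\spec R$, and let $\cl I$ be the image of $I_d\otimes k$ in $W_d\otimes k$. Call a tuple in $\cl I^{\,r}$ \emph{bad} at $y\in P(k)$ if its members vanish at $y$ and have dependent differentials there.

\emph{Step 2: points of $Z$.} At each of the finitely many points of $Z(k)$, the differentials of the $\widetilde\ell_a$ span a space of dimension at least $r$, by Lemma \ref{lem:polar}. So the tuples that are bad at some point of $Z(k)$ form a proper closed subset of $\cl I^{\,r}$.

\emph{Step 3: the other points.} Let $y\in P(k)\setminus Z(k)$ have stabilizer $H$, and put $b=r[E:H]$. The points fixed by $H$ form a product of $[E:H]$ copies of $\PP^r_k$, of dimension $b$. Since $H$ permutes the factors of $P$ freely, $T_y^*P\otimes\mL_y^j$ is a free $k[H]$-module of rank $b$ for every $j$. Its invariants therefore have dimension $b$, and all of them are of the form $\sum_{g\in H}g\xi$.

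Choose $m\in I_{d_0}$ with $m(y)\ne0$. The space $\cl I$ contains $m\cdot(W_{d-d_0}\otimes k)$. This has two consequences.
\begin{itemize}
\item Some member of $\cl I$ is nonzero at $y$. Indeed, take $m\prod_gh(X_g)$, where $h$ is a form of degree $d-d_0$ on $\PP^r_k$ vanishing at none of the coordinates $y_g$.
\item The differentials at $y$ of the members of $\cl I$ vanishing at $y$ fill out $(T_y^*P\otimes\mL_y^d)^H$. Indeed, $\mL^{d-d_0}$ separates $1$-jets at any $|E|$ points. So it has a section $h$ that vanishes at $y$ with a prescribed differential $\xi$ and vanishes to second order at the other points of the orbit. Then $m\sum_{g\in E}gh$ has differential $m(y)\sum_{g\in H}g\xi$.
\end{itemize}
Among $r$-tuples of vectors in a space of dimension $b\ge r$, the dependent ones have codimension $b-r+1$. So the tuples that are bad at $y$ have codimension $r+(b-r+1)=b+1$ in $\cl I^{\,r}$. As $y$ varies in a set of dimension at most $b$, a general tuple is bad at no point outside $Z$ with stabilizer $H$.

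\emph{Step 4: conclusion.} There are finitely many subgroups $H$, so a general tuple in $\cl I^{\,r}$ is transversal. By Corollary \ref{cor:bertini} there is a transversal $r$-tuple in $I_d$. Its zero locus $Y$ is $E$-stable, contains $Z$ and satisfies (1). At a point of $\Phi$, the tangent space of $Y$ is the kernel of an equivariant surjection $\cl K[E]^r\to\cl K^r$, with trivial action on the target. This proves (3). In particular the tangent space has no nonzero invariants, so the fixed points are isolated, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:fixed}]
Apply Theorem \ref{thm:enough} to the normalization of $R[1/p]$ in $L$, and then Theorem \ref{thm:fixed} to the resulting order $B$. The residue field of the fixed point $(x,\dots,x)$ is the fraction field of $B$.
\end{proof}

\section{Permutation modules}\label{sec:perm}

In this section we split the fixed points off the cohomology of a smooth projective scheme. Let $Y$, $E$ and $\Phi$ be as in Theorem \ref{thm:fixed}. Let $V$ be the representation in part (3) of that theorem, and put $d=\dim V$.

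\begin{proposition}\label{prop:perm}
Let $q=p^m$ with $m\geq 1$, and let $\Lambda=\Z/q$. There is an equidimensional smooth projective $R$-scheme $X$ such that the permutation module $\Lambda[\Phi]$ is a direct summand of the $G_K$-module $H^{2dq}(X,\Lambda)$.
\end{proposition}

\begin{proof}
Put $D=dq$. The wreath product $G=E^q\rtimes C_q$ acts on $Y^q$. It fixes the diagonal copy of $\Phi$, and its tangent representation at each of these points is $V^{\oplus q}$. Choose $T$ as in Lemma \ref{lem:GS} for the group $G$, of relative dimension greater than $2D$. The diagonal action of $G$ on $Y^q\times_RT$ is free, so
$$X=(Y^q\times_RT)/G$$
is smooth and projective over $R$.

Regard $\Phi$ as a finite \'etale $K$-scheme. We have a closed immersion $\iota:\Phi\times(T/G)_K\to X_K$ of codimension $D$. On each geometric component, its normal bundle is the vector bundle associated with $V^{\oplus q}$. Its top Chern class is therefore the pullback of the Euler class $e\in H^{2D}(G,\Lambda)(D)$ of that representation.

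By Lemma \ref{lem:euler} there is a linear map $\lambda:H^{2D}(G,\Lambda)\to\Lambda$ whose Tate twist sends $e$ to a generator of $\Lambda(D)$. Extend it to a $G_K$-equivariant map $\lambda:H^{2D}(T/G,\Lambda)\to\Lambda$ using the decomposition in Lemma \ref{lem:GS}. Consider the $G_K$-equivariant maps
$$\Lambda[\Phi](-D)\xrightarrow{\ \iota_*\ }H^{2D}(X,\Lambda)\xrightarrow{\ \iota^*\ }\Lambda[\Phi]\otimes H^{2D}(T/G,\Lambda)\xrightarrow{1\otimes\lambda}\Lambda[\Phi].$$
By the self-intersection formula their composite is multiplication by $\lambda(e)$, which is bijective.
\end{proof}

\section{The realization theorems}\label{sec:main}

In this section we pass from permutation modules to arbitrary ones over $R$, and then return to the base $A$.

\subsection{Twisting}
We first realize a module with trivial Galois action, equivariantly for a finite group. Let $q=p^m$ and $\Lambda=\Z/q$. Write $\partial:H^j(-,\Lambda)\to H^{j+1}(-,\Z_p)$ for the connecting map and $b$ for its reduction modulo $q$. Thus $b$ is the Bockstein operator of $\Z/q^2$, which is a derivation.

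\begin{lemma}\label{lem:constant}
Let $\Gamma$ be a finite group and $M_0$ a finite $\Gamma$-module killed by $q/p$, with trivial $G_K$-action. There is a smooth projective $R$-scheme $Z$ with a free action of $\Gamma$, an isomorphism $H^1(Z,\Lambda)\cong M_0$, and a map $\kappa:H^2(Z,\Lambda)\to M_0$ with $\kappa\circ b=\mathrm{id}$. Both are equivariant for $G_K\times\Gamma$.
\end{lemma}

\begin{proof}
Put $N=\Hom(M_0,\Lambda)$. Choose $T$ of relative dimension $3$ for the group $N\rtimes\Gamma$ as in Lemma \ref{lem:GS}, and let $Z=T/N$. Then $H^1(Z,\Lambda)=\Hom(N,\Lambda)=M_0$, and $H^2(N,\Lambda)$ is an equivariant summand of $H^2(Z,\Lambda)$. It suffices to define $\kappa$ on this summand.

A class in $H^2(N,\Lambda)$ is a central extension of $N$ by $\Lambda$. Send it to the function $a\mapsto\widetilde a^{\,q}\in\Lambda$, where $\widetilde a$ is any lift of $a\in N$. Commutators in the extension are killed by $q/p$, which divides $q(q-1)/2$. So this function is a homomorphism. The construction is additive in the class and natural in $N$. The class $b(\chi)$ is the pullback of the extension $\Z/q^2$ along $\chi:N\to\Lambda$, and it is sent to $\chi$.
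\end{proof}

\begin{theorem}\label{thm:overR}
Let $M$ be a finite $G_K$-module of $p$-power order that is unramified over $R[1/p]$. Then $M$ is a direct summand of $H^i(X',\Z_p)$ for some $i\ge2$ and some equidimensional smooth projective $R$-scheme $X'$.
\end{theorem}

\begin{proof}
Apply Theorems \ref{thm:enough} and \ref{thm:fixed} to the splitting field of $M$. Let $\Gamma$ be the image of $G_K$ in the group of permutations of $\Phi$, and let $\rho:G_K\to\Gamma$ be the projection. The kernel of $\rho$ fixes the point $x$, so it acts trivially on $M$. Let $M_0$ be the $\Gamma$-module $M$ equipped with the trivial action of $G_K$. Choose $q$ such that $q/p$ kills $M$, and take $X$ and $Z$ as in Proposition \ref{prop:perm} and Lemma \ref{lem:constant}. Let $\delta$ be the relative dimension of $X$.

By Proposition \ref{prop:perm} and Poincar\'e duality, there are classes
$$\alpha_s\in H^{2dq}(X,\Lambda),\qquad\beta_s\in H^{2\delta-2dq}(X,\Lambda(\delta))\qquad(s\in\Phi),$$
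depending $G_K$-equivariantly on $s$, such that $\int\alpha_s\beta_{s'}$ is $1$ if $s=s'$ and $0$ otherwise. Let $\Gamma$ act on $X^\Phi=\prod_{s\in\Phi}X$ by permuting the factors. For $\gamma\in\Gamma$ put
$$\alpha_\gamma=\prod_{s\in\Phi}\pr_s^*\alpha_{\gamma s},\qquad\beta_\gamma=\prod_{s\in\Phi}\pr_s^*\beta_{\gamma s}.$$
These are again dual families, and $\alpha_\gamma$ has even degree $j=2dq|\Phi|$. As all factors have even degree, $(g,\sigma)\in G_K\times\Gamma$ sends $\alpha_\gamma$ to $\alpha_{\rho(g)\gamma\sigma^{-1}}$, and likewise for $\beta_\gamma$.

Put $W=X^\Phi\times_RZ$. Let $Q=\Lambda[\Gamma]\otimes M_0$, with the action
$$(g,\sigma)(\gamma\otimes v)=\rho(g)\gamma\sigma^{-1}\otimes\sigma v.$$
Define $(G_K\times\Gamma)$-equivariant maps $Q\xrightarrow{u}H^{j+2}(W,\Z_p)\xrightarrow{w}Q$ by
$$u(\gamma\otimes v)=\partial(\alpha_\gamma\times v),\qquad w(c)=\sum_{\gamma\in\Gamma}\gamma\otimes\kappa\big(\pr_{Z*}(\cl c\cup\beta_\gamma)\big),$$
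where $\cl c$ is the reduction of $c$ modulo $q$. The reduction of $u(\gamma\otimes v)$ is
$$b(\alpha_\gamma)\times v+\alpha_\gamma\times b(v).$$
The first term contributes nothing to $w$, because $b(\alpha_\gamma)\beta_{\gamma'}$ lies above the top degree of $X^\Phi$. The second contributes $\gamma\otimes v$. Thus $w\circ u=\mathrm{id}$.

The action of $\Gamma$ on $W$ is free, so $X'=W/\Gamma$ is smooth and projective over $R$. Let $\pi:W\to X'$ be the quotient map. Since $\pi^*\pi_*=\sum_{\sigma\in\Gamma}\sigma$, the composite
$$Q_\Gamma\xrightarrow{\ \pi_*u\ }H^{j+2}(X',\Z_p)\xrightarrow{\ w\pi^*\ }Q^\Gamma$$
is the norm map. It is bijective because $Q$ is an induced $\Gamma$-module. Finally, $\gamma\otimes v\mapsto\gamma v$ is a $G_K$-equivariant isomorphism $Q_\Gamma\cong M$.
\end{proof}

\begin{remark}
If we omit $\partial$ and $\kappa$, the argument only needs $qM=0$. It then exhibits $M$ as a direct summand of $H^{j+1}(X',\Z/q)$. In particular, mod $p$ representations are summands of cohomology with $\F_p$-coefficients.
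\end{remark}

\subsection{Lattices}
To lift to characteristic zero we pass to a complete intersection. Hypersurface sections are used for a similar purpose in \cite[\S 1.4]{EG15}.

\begin{proposition}\label{prop:lattice}
For $M$ as in Theorem \ref{thm:overR}, there are a smooth projective $R$-scheme $Y$, an integer $j$ and a $G_K$-stable lattice in $H^j(Y,\Q_p)$ that has $M$ as a quotient.
\end{proposition}

\begin{proof}
Realize $M$ inside $H^i(X,\Z_p)$ by Theorem \ref{thm:overR}. After multiplying $X$ by a projective space, we may assume that its relative dimension is $i-1+c$ with $c\ge1$. By Bertini's theorem and Corollary \ref{cor:bertini}, there is a smooth intersection $Y\subset X$ of $c$ hypersurfaces, of relative dimension $i-1$, whose common degree is a power of $p$ that kills $M$.

The complement $O=X\setminus Y$ is smooth and is covered by $c$ affine opens. By Artin vanishing, its cohomology vanishes in degrees greater than $i+2c-2$. Hence the Gysin map $H^i(Y,\Z_p)\to H^{i+2c}(X,\Z_p(c))$ is injective. Its composite with restriction is multiplication by the class of $Y$, which kills $M$. So $M$ restricts to zero on $Y$, and its preimage $N$ in $H^i_c(O,\Z_p)$ surjects onto it.

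By duality we also have $H_c^{i-1}(O,\F_p)=0$, so $H^i_c(O,\Z_p)$ is torsion free. Thus $N$ is a lattice in the kernel of $H^i_c(O,\Q_p)\to H^i(X,\Q_p)$, and this kernel is a quotient of $H^{i-1}(Y,\Q_p)$. Intersect the preimage of $N$ in $H^{i-1}(Y,\Q_p)$ with a sufficiently large stable lattice. The result is a stable lattice that surjects onto $N$, and hence onto $M$.
\end{proof}

\subsection{Spreading out and specialization}

\begin{proof}[Proof of Theorem \ref{main:general}]
The pullback of $\mM$ to $\spec R[1/p]$ is a $G_K$-module $M$ to which Theorem \ref{thm:overR} applies. The resulting scheme spreads out to a smooth projective morphism $f:X\to U=\spec A[t,1/\phi]$, where the coefficients of $\phi\in A[t]$ generate the unit ideal. In particular $U$ surjects onto $S$. By smooth and proper base change, $R^if_*\Z_p$ is lisse on $U[1/p]$. This scheme is normal and connected, so $G_K$ surjects onto its fundamental group. The splitting at the generic point therefore extends over $U[1/p]$.
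\end{proof}

\begin{proof}[Proof of Corollary \ref{main:semilocal}]
Let $X\to U=\spec A[t,1/\phi]$ be as in the previous proof. Choose an integer $l>\deg\phi$ that is prime to $p$. Over each of the finitely many residue fields of $A$ at maximal ideals, there is a monic separable polynomial of degree $l$ that is coprime to $\phi$. Indeed, we can take an irreducible polynomial if the field is finite, and a product of suitable linear factors otherwise. Lift these polynomials to a monic $h\in A[t]$.

Then $S'=\spec A[t]/(h)$ is contained in $U$, and $\pi:S'\to S$ is finite \'etale of degree $l$. The scheme $X\times_US'$ is smooth and projective over $S$, and its cohomology has $\pi_*\pi^*\mM$ as a summand. Since $p\nmid l$, the trace map splits $\mM$ off $\pi_*\pi^*\mM$.

To obtain geometrically connected fibers, apply this to $\mM(1)$ and embed the resulting scheme in $\PP^N_S$ with codimension at least $2$. By the blow-up formula, the blow-up of $\PP^N_S$ along it has $\mM$ as a summand in degree $i+2$.
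\end{proof}

\begin{proof}[Proof of Theorem \ref{main:number}]
Let $A$ be the semi-localization of $\mO_F$ at $\Sigma$. The hypothesis says that $M$ defines a torsion local system on $\spec A[1/p]$. Apply Corollary \ref{main:semilocal} and take the generic fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:lattice}]
Spread out Proposition \ref{prop:lattice} as in the proof of Theorem \ref{main:general}. If $A$ is semi-local, restrict to $S'\subset U$ as in the proof of Corollary \ref{main:semilocal} and push forward to $S$. This gives a lattice that surjects onto $\pi_*\pi^*\mM$, and hence onto $\mM$.
\end{proof}

\appendix

\section{Euler classes of wreath products}\label{app}

Here we prove the lemma used in Proposition \ref{prop:perm}. It is an instance of the principle that cyclic tensor powers turn $p$-torsion into Witt vectors, as in \cite{Kaledin}. We state it for complex representations and write $e(V)$ for the top Chern class of $V$. The representation in Section \ref{sec:perm} is defined over $\Q$, so the statement applies to its \'etale Chern class after trivializing the Tate twist.

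We recall two facts from \cite{Evens65} and \cite[Chapters 5 and 6]{Evens}. Let $E$ be a finite group, and let $\mathcal C_E$ be the integral cochain complex of $E$ computed from a resolution by finitely generated free modules. First, for any ring $\Lambda=\Z/q$,
$$H^*(E^q\rtimes C_q,\Lambda)=H^*(C_q,\mathcal C_E^{\otimes q}\otimes\Lambda).$$
Second, if a cocycle $u\in \mathcal C_E$ represents $e(V)$, then the invariant cocycle $u^{\otimes q}$ represents $e(V^{\oplus q})$. This holds because the corresponding power of the Thom class of $V$ is the Thom class of $V^{\oplus q}$.

\begin{lemma}\label{lem:euler}
Let $E$ be an elementary abelian $p$-group and $V$ a representation of dimension $d\ge1$ with $V^E=0$. Let $q=p^m$, $\Lambda=\Z/q$ and $G=E^q\rtimes C_q$. There is a linear map $\lambda:H^{2dq}(G,\Lambda)\to\Lambda$ that sends $e(V^{\oplus q})$ to a unit.
\end{lemma}

\begin{proof}
The class $e(V)\in H^{2d}(E,\Z)$ is a product of first Chern classes of nontrivial characters. It is nonzero, since its reduction modulo $p$ is a product of nonzero elements in a polynomial subring of $H^*(E,\F_p)$. By the K\"unneth formula, $H^{2d}(E,\Z)$ is killed by $p$. So there is a homomorphism $H^{2d}(E,\Z)\to H^{2d}(C_p,\Z)$ sending $e(V)$ to $e(V')$, where $V'$ is the sum of $d$ copies of a faithful character of $C_p$.

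As $\mathcal C_E$ is a complex of free abelian groups, this homomorphism is induced by a map of complexes $\mathcal C_E\to \mathcal C_{C_p}$. Its $q$-th tensor power is $C_q$-equivariant. By the facts recalled above, it gives a linear map
$$H^{2dq}(G,\Lambda)\longrightarrow H^{2dq}(C_p^{\,q}\rtimes C_q,\Lambda)$$
sending $e(V^{\oplus q})$ to $e(V'^{\oplus q})$.

Let $\sigma$ and $\tau$ generate $C_p$ and $C_q$. The $q$-th power of $(\sigma,1,\dots,1)\tau$ is $(\sigma,\dots,\sigma)$, which fixes no nonzero vector of $V'^{\oplus q}$. So $(\sigma,1,\dots,1)\tau$ generates a cyclic group $C_{pq}$ on which $V'^{\oplus q}$ is a sum of faithful characters. The Euler class of such a sum generates $H^{2dq}(C_{pq},\Z)=\Z/pq$, and its reduction generates $H^{2dq}(C_{pq},\Lambda)\cong\Lambda$. We obtain $\lambda$ by composing the displayed map with restriction to $C_{pq}$.
\end{proof}

\end{document}
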